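# Quantum Coulomb glass – breakdown of the Hartree-Fock approximation at the Fermi level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine the Hartree-Fock approximation to the quantum Coulomb glass at energies too close to the Fermi level for exact diagonalization to resolve. We prove that a localized orbital of the Hartree-Fock ground state keeps a size-independent distance from the Fermi level. This holds in two and three dimensions, for every nonzero hopping and every disorder configuration. The Hartree-Fock inverse participation number therefore vanishes at the Fermi level. In three dimensions, the Efros-Shklovskii law fails within Hartree-Fock theory whenever the density matrix decays rapidly. For small hopping $t$ on a fixed lattice we also calculate the exact and the Hartree-Fock density of states on the scale $t^2$. The approximation has a spurious gap in a window where the exact density of states is flat and the exact return probability tends to one.

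---

Coulomb interactions suppress tunneling into a disordered electron system. In a metal the suppression can be calculated perturbatively [1]. In the classical insulator, stability against the transfer of one electron leads to the Coulomb gap $g(\varepsilon)\propto|\varepsilon-\varepsilon_F|^{d-1}$ in the single-particle density of states (DOS) [2]. Much of what is known between these limits comes from the Hartree-Fock (HF) approximation. Two questions are therefore important: (i) does HF theory give the correct DOS near the Fermi energy $\varepsilon_F$, and (ii) does it give the correct localization properties there?

The standard setting for these questions is the quantum Coulomb glass,
$$H=-t\sum_{\langle xy\rangle}(c_x^\dagger c_y+c_y^\dagger c_x)+\sum_x\varphi_xn_x+\frac12\sum_{x\ne y}U_{xy}(n_x-K)(n_y-K).\tag{1}$$
It describes spinless electrons on a cube $\Lambda\subset\mathbb Z^d$ of $N=L^d$ sites, with background charge $0<K<1$. We take $d=2$ or $3$, open boundaries, $U_{xy}=1/|x-y|$ and $U_{xx}=0$. The $\varphi_x$ are independent and uniform in $[-W_0,W_0]$.

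Epperlein, Schreiber and Vojta found within HF theory that the Coulomb gap persists throughout the insulator and enhances localization at $\varepsilon_F$ [3]. They then tested the method against exact diagonalization of up to 16 sites [4]. The DOS agreed at all resolved energies, and the return probability agreed near $\varepsilon_F$. They left the immediate vicinity of $\varepsilon_F$ open because a finite-size gap concealed it. Later HF calculations supported a quadratic gap in the three-dimensional insulator [5], while exact and perturbative calculations gave a linear gap in two dimensions [6].

The closest precursor of our results is the numerical observation that Koopmans' identification of HF levels with addition energies deteriorates with the size of a disordered quantum dot [7]. On the rigorous side, the argument of Bach, Lieb, Loss and Solovej [8] gives a HF gap of at least order $1/L$. The HF localization theorems of Ref. [9] concern short-range interactions.

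In this paper we show that both questions have a negative answer sufficiently close to $\varepsilon_F$. The reason is that a HF level omits the energy gained when the other electrons polarize. This polaron mechanism is well known. Efros discussed it for the classical glass [10], and Lewin and Rougerie derived it for a gapped periodic crystal in reduced HF theory [11]. What is new here is a lower bound on the gain that includes exchange, is uniform in $L$, and assumes no gap, periodicity or small parameter.

We fix $W\ge1$ with $|\varphi_x|\le W$ and $0<|t|\le W$. Positive constants $c,C$ depend only on $d,K,W$ unless stated otherwise, and we assume $L\ge C$. Until Theorem 4 the potential is otherwise arbitrary, and the electron number $M$ is fixed with $|M-KN|\le L$. Replacing $K$ by $M/N$ changes the $\varphi_x$ by a bounded amount and $H$ by a constant. In proofs we may thus assume $M=KN$.

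A HF ground state is a projector $\gamma$ of rank $M$ that globally minimizes
$$\mathcal E(\gamma)=\operatorname{tr}(T+\varphi)\gamma+\frac12\sum_{x,y}U_{xy}\big(q_xq_y-|\gamma_{xy}|^2\big),\qquad q_x=\gamma_{xx}-K,$$
where $T$ is the hopping matrix. The HF Hamiltonian is $h=T+\varphi+V-U\circ\gamma$. Here $V_x=\sum_yU_{xy}q_y$, and $\circ$ is the entrywise product. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert-Schmidt norms. The matrix $U_{xy}+2\delta_{xy}$ is positive, being the Coulomb matrix of charged spheres of radius $1/2$. Schur's product inequality then gives
$$\|U\circ Z\|\le4\|Z\|.\tag{2}$$

Let $a$ and $b$ be unit vectors in the empty and occupied subspaces of any projector. Replacing $b$ by $b\cos\theta+e^{i\alpha}a\sin\theta$ changes the energy by
$$\sin2\theta\,\operatorname{Re}\big(e^{i\alpha}\langle b|h|a\rangle\big)+(\delta-I)\sin^2\theta,\tag{3}$$
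where
$$\delta=\langle a|h|a\rangle-\langle b|h|b\rangle,\qquad I=\frac12\sum_{x,y}U_{xy}|a_xb_y-a_yb_x|^2 .$$
In a ground state, therefore, $[h,\gamma]=0$ and $\delta\ge I\ge1/(\sqrt d\,L)$. This is the argument of Ref. [8]. We place $\varepsilon_F$ midway between the highest occupied and lowest empty levels and set $\tilde h=h-\varepsilon_F$. Our basic estimate replaces the size of the system by the size of the orbital.

**Theorem 1.** *Let $a$ be an empty and $b$ an occupied unit vector of a HF ground state. Suppose one of them has weight at least $m>0$ within distance $r\ge1$ of a site $z$. Then*
$$\delta\ge\frac{c\,t^2m^p}{r+t^{-2}}\quad(d=3),\qquad\qquad\delta\ge\frac{c\,m^p}{r^2}\quad(d=2).\tag{4}$$
*The positive constants $c,p$ depend only on $K,W$ and, for $d=2$, on $t$.*

The proof requires every part of the sample to be polarizable, which we establish in two lemmas. Given charges $|q_x|\le1$, spread each over the sphere of radius $1/4$ about $x$ in $\mathbb R^3$, and let $\mathcal V$ be the resulting potential. We use the maximum principle, a familiar tool for classical Coulomb ground states [12].

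**Lemma 1.** *(a) If $\sup\mathcal V>0$, then $\sup\mathcal V\le V_x+11$ at some site with $q_x>0$. The corresponding statement holds for $\inf\mathcal V<0$. Both cases occur if $\sum q_x=0$ and $q\ne0$.*

*(b) If $|\mathcal V|\le C$, a lattice cube on which $q_x\ge c$ throughout, or $q_x\le-c$ throughout, has bounded side length.*

*Proof.* (a) The potential vanishes at infinity and is subharmonic away from the positively charged spheres. A positive maximum is thus attained on such a sphere, say the one about $x$. Let $\mathcal V'$ be the potential of all other charges. Then $\sup\mathcal V-\mathcal V'$ is nonnegative and harmonic within distance $3/4$ of $x$, and it is at most $4$ at the maximum point. By Harnack's inequality it is at most $32/3$ at $x$.

For a neutral system $\mathcal V$ has zero mean on large spheres. If it had only one sign, it would vanish there. By analyticity it would then vanish outside all the small spheres, forcing $q=0$.

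(b) Let $\ell$ be the side length. Take a smooth $F\ge0$ supported within distance $\ell/4$ of the center, equal to one within $\ell/8$, with $|\Delta F|\le C\ell^{-2}$. Poisson's equation gives
$$c\ell^d\le4\pi\Big|\int F\,dq\Big|=\Big|\int\mathcal V\Delta F\Big|\le C\ell.\qquad\square$$

**Lemma 2.** *In a HF ground state $\|\tilde h\|\le C$. There is an $\ell\le C$ such that every cube of side $\ell$ in $\Lambda$ contains nearest neighbors $x,y$ with $|\gamma_{xy}|\ge c|t|$.*

*Proof.* We have $\tilde h\gamma\le0\le\tilde h(1-\gamma)$ and $|\sum_{y\ne x}h_{xy}\gamma_{yx}|\le2d|t|+1$. Taking diagonal elements gives $V_x\le\varepsilon_F+C$ where $q_x\ge0$, and $V_x\ge\varepsilon_F-C$ where $q_x\le0$. By Lemma 1(a), or directly if $q=0$,
$$\varepsilon_F-C\le\inf\mathcal V\le0\le\sup\mathcal V\le\varepsilon_F+C .$$
Hence $\varepsilon_F$, $\mathcal V$ and $V$ are bounded. By (2), so is $\tilde h$.

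Now suppose $|\gamma_{xy}|\le\zeta^2|t|$ on all bonds of a cube, with $\zeta$ small. Choose a bond $xy$ in its interior. Let $G$ be the diagonal matrix that reverses the sign at $x$, at $y$, or at both. The interaction energy is invariant under $G$, so $G\gamma G$ lies at most $C\zeta^2t^2$ above the minimum.

Apply (3) to $G\gamma G$ and optimize over $\alpha$ and small $\theta$. This shows that every matrix element of its HF Hamiltonian between an empty and an occupied unit vector is at most $C\zeta|t|$. That Hamiltonian is $G(h+GTG-T)G$, so
$$\|[GTG-T,\gamma]\|\le C\zeta|t|.$$
Add the matrices $GTG-T$ for the first two choices of $G$ and subtract the third. The result is $4tQ$, where $Q=|x\rangle\langle y|+|y\rangle\langle x|$. Thus $\|[Q,\gamma]\|\le C\zeta$.

We have $[Q,\gamma]_{xy}=\gamma_{yy}-\gamma_{xx}$, and $[Q,\gamma]_{yz}=\gamma_{xz}$ for $z\ne x,y$. Consequently
$$|\gamma_{xx}-\gamma_{yy}|\le C\zeta,\qquad\gamma_{xx}(1-\gamma_{xx})=\sum_{z\ne x}|\gamma_{xz}|^2\le C\zeta^2 .$$
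For a sufficiently small constant $\zeta$, the interior of the cube is therefore almost empty throughout or almost full throughout. Lemma 1(b) bounds its size. $\square$

*Proof of Theorem 1.* We transfer charge between $b$ and $a$ and then polarize a distant region. For $d=3$ we first enlarge $r$ to $r+t^{-2}$. Let $\eta>0$ be a small constant, independent of $t$ for $d=3$ and also small compared with $t^2$ for $d=2$. Until the last line, the constants $c,C$ do not depend on $\eta$.

*(i) Choice of scale.* Let $P$ project onto the span of $a,b$, and put $w_x=P_{xx}$. Let $m_j\le2$ be the sum of $w_x$ over the ball of radius $r\eta^{-2j}$ about $z$. Choose $k\ge0$ to maximize $m_k(1+\eta)^{-k}$, and set $m_*=m_k$ and $\rho=r\eta^{-2k-1}$. Then
$$m_*\ge m,\qquad m_{k+j}\le(1+\eta)^jm_*\quad(j\ge0),\qquad\rho\le\frac r\eta\Big(\frac2m\Big)^{p_0},\tag{5}$$
with $p_0=2\ln(1/\eta)/\ln(1+\eta)$. It suffices to prove
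$$\delta\ge c\,t^2m_*^2\rho^{d-4}.\tag{6}$$
If $\rho>L/8$, this follows from $\delta\ge1/(\sqrt d\,L)$, so we assume $\rho\le L/8$.

Divide the lattice into the core $B=\{|x-z|\le\eta\rho\}$, the shell $\mathcal A=\{\eta\rho<|x-z|\le\rho/\eta\}$ and the exterior. The core has weight $m_*$, and the shell has weight at most $\eta m_*$.

*(ii) Charging the core.* Let $g_1\ge g_2$ be the eigenvalues of $P1_BP$ on the range of $P$. Their sum is $m_*$. Restricting the sum defining $I$ to the core gives $\delta\ge g_1g_2/(2\eta\rho)$. This proves (6) if $g_2\ge m_*/4$.

Otherwise $g_1-g_2\ge m_*/2$. For one of the two eigenvectors $b'$, the matrix $\Pi=|b'\rangle\langle b'|-|b\rangle\langle b|$ then satisfies
$$\Big|\sum_{x\in B}\Pi_{xx}\Big|\ge\frac{m_*}4,\qquad\|\Pi\|\le1,\qquad|\Pi_{xy}|\le\sqrt{w_xw_y}.$$
By (3), the projector $\gamma'=\gamma+\Pi$ has energy at most $\mathcal E(\gamma)+\delta$. Its HF Hamiltonian is $h'=h+J-U\circ\Pi$, where $J_x=\sum_yU_{xy}\Pi_{yy}$.

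*(iii) The field.* Consider the region $S$ defined by $\rho\le\pm(x_j-z_j)\le2\rho$ for $j=1,\dots,d$, with the signs chosen so that $S\subset\Lambda$. It lies in the shell.

On every bond of $S$, the core contributes at least $(c-C\eta)m_*/\rho^2$ in absolute value to $J_x-J_y$. This is its monopole field, less the error of moving its charges to $z$. By (5), the exterior contributes at most
$$C\sum_{y'\ \mathrm{exterior}}\frac{w_{y'}}{|x-y'|^2}\le\frac{Cm_*}{\rho^2}\sum_{j\ge1}(1+\eta)^{j+1}\eta^{4j-2}\le\frac{C\eta^2m_*}{\rho^2}.\tag{7}$$

For any $s>0$, the shell contributes more than $s$ on at most $C\rho^{d-2}\eta m_*/s$ bonds of $S$. For $d=3$ this is Markov's inequality, since $\sum_{x\in S}(1+|x-y'|)^{-2}\le C\rho$. For $d=2$ it follows from the weak-type inequality $|\{|\mathcal Rf|>s\}|\le C\|f\|_{L^1}/s$ for the planar Riesz kernels $x_j/|x|^3$ [13]. To apply that inequality, replace each charge by a fixed smooth bump. The resulting kernel differs from the lattice difference of $U$, up to sign, by a summable term $O((1+|x|)^{-3})$.

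Taking $s=\sqrt\eta\,m_*/\rho^2$ leaves at most $C\sqrt\eta\,\rho^d$ exceptional bonds. But $S$ contains at least $c\rho^d$ disjoint cubes of side $\ell$. By Lemma 2 we can therefore select between $c\rho^d$ and $C\rho^d$ disjoint bonds in $S$ on which
$$|\gamma_{xy}|\ge c|t|,\qquad|J_x-J_y|\ge cm_*/\rho^2 .$$
The sum of $|\Pi_{xy}|$ over these bonds is at most $\eta$. By the choice of $r$ and $\eta$, the sum of $|\gamma'_{xy}|$ is thus still at least $c|t|\rho^d$.

*(iv) Polarization.* Let $Y=\sum(\tau_{xy}|x\rangle\langle y|-\text{h.c.})$, summed over the selected bonds, with $|\tau_{xy}|=1$. Consider the trial projector $\gamma_\theta=e^{\theta Y}\gamma'e^{-\theta Y}$. The derivative of its energy at $\theta=0$ is $\operatorname{tr}h'[Y,\gamma']$, which has three parts.

The phases can be chosen so that the Hartree part is
$$\operatorname{tr}J[Y,\gamma']=-2\sum|J_x-J_y|\,|\gamma'_{xy}|\le-c|t|m_*\rho^{d-2}.\tag{8}$$
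Next, $[h,\gamma]=0$ and $\|\tilde hP\|_2^2\le\|\tilde h\|\delta$ imply
$$|\operatorname{tr}h[Y,\gamma']|=|\operatorname{tr}\tilde h[Y,\Pi]|\le C\sqrt\delta .$$

For the exchange part, write $[Y,\gamma']=Z+Z^\dagger$ with $Z=Y\gamma'$. The nonzero rows of $Z$ lie in $S$, and $\|Z\|\le1$, $\|Z\|_2\le C\rho^{d/2}$. We must bound $\sum Z_{xy}U_{xy}\Pi_{yx}$. By (2), the terms with $y\in\mathcal A$ give at most $4\|1_{\mathcal A}\Pi1_S\|_1\le4\eta m_*$. By Cauchy-Schwarz and (7), the remaining terms give at most
$$\|Z\|_2\Big(\sum_{x\in S}w_x\sum_{y\notin\mathcal A}U_{xy}^2w_y\Big)^{1/2}\le C\sqrt\eta\,m_*\rho^{d/2-1}.$$
The ratio of the exchange part to the gain in (8) is thus at most $C\sqrt\eta\,\rho^{1-d/2}/|t|$. By the choice of $r$ and $\eta$, this is below $1/2$ in both dimensions.

It remains to bound the higher orders. The traceless remainder $\gamma_\theta-\gamma'-\theta[Y,\gamma']$ has trace norm at most $C\theta^2\rho^d$, and $\|h'-\varepsilon_F\|\le C$. The exchange term quadratic in $\gamma_\theta-\gamma'$ is nonpositive.

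The change of density consists of one dipole of strength $O(\theta)$ on each selected bond. Spread its charges uniformly over balls of radius $1/2$, which only adds positive self-energies. The spread density is the divergence of a field $\mathbf P$ with $\int|\mathbf P|^2\le C\theta^2\rho^d$, obtained by sliding each ball along its bond. Its Coulomb energy is at most $2\pi\int|\mathbf P|^2$.

Since $\gamma$ is a minimizer and $C\theta\sqrt\delta\le\delta+C'\theta^2$, we obtain for $\theta\ge0$
$$0\le\mathcal E(\gamma_\theta)-\mathcal E(\gamma)\le2\delta-c\,\theta|t|m_*\rho^{d-2}+C\theta^2\rho^d .$$
Optimizing $\theta$ gives (6). Together with (5), this gives (4) with $p=2+(4-d)p_0$. $\square$

Our first application concerns the DOS. Let $Z_{x\alpha}$ be the residue of the local Green function $G_{xx}$ at its pole $\varepsilon_\alpha$. Then
$$g(\varepsilon)=\frac1N\sum_{x,\alpha}Z_{x\alpha}\,\delta(\varepsilon-\varepsilon_\alpha).\tag{9}$$
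In HF theory this is the eigenvalue density $g_{\rm HF}$ of $h$. Theorem 1 applies to wave packets as well as to eigenvectors, so in three dimensions it also constrains extended levels.

**Theorem 2.** *Let $d=3$. For an integer $\xi\ge1$ put $\Delta=c\,t^4/\xi^2$. Every HF ground state satisfies*
$$\int_{|\varepsilon-\varepsilon_F|\le\Delta}g_{\rm HF}(\varepsilon)\,d\varepsilon\le\frac C{\Delta^2}\,\frac1N\sum_{|x-y|>\xi}|\gamma_{xy}|^2.\tag{10}$$
*There is a constant $c'>0$ such that this window contains no level at all if $\max_x\sum_{y:|x-y|>\xi}|\gamma_{xy}|\le c'\Delta$.*

*Proof.* Put $A=|\tilde h|=\tilde h(1-2\gamma)$. Let $u$ be a unit vector supported in a cube of side $2R$, where $R\ge\max(2,t^{-2})$. At least half its weight is empty or at least half is occupied. Assume the former, the other case being symmetric.

The normalized empty component $a$ has weight at least $|\langle u|a\rangle|^2\ge1/2$ in the cube. With $b$ the highest occupied orbital, $\delta\le2\langle a|A|a\rangle\le4\langle u|A|u\rangle$. Theorem 1 therefore gives
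$$\langle u|A|u\rangle\ge c_1t^2/R.\tag{11}$$

We now use the standard IMS localization method. Choose a real function $\chi$ on $\mathbb Z^3$, supported in such a cube, with $\sum\chi^2=1$ and $\sum|\nabla\chi|^2\le C/R^2$. With $\chi_z$ its translates, define
$$\Phi(Z)=\sum_z\chi_zZ\chi_z=\int e^{ik\cdot x}Ze^{-ik\cdot x}\,|\hat\chi(k)|^2\frac{d^3k}{(2\pi)^3}.$$
The weight is an even probability measure with second moment at most $C/R^2$. Equation (11) implies $\Phi(A)\ge c_1t^2/R$.

Define $\gamma_\xi$ by multiplying $\gamma_{xy}$ by $\prod_jv(x_j-y_j)$, where $v(s)=2(1-|s|/2\xi)_+-(1-|s|/\xi)_+$. This factor lies in $[0,1]$ and equals one for $|x-y|\le\xi$. Triangular kernels are positive definite, so $\|\gamma_\xi\|\le27$.

Replace $\gamma$ by $\gamma_\xi$ in both factors of $\tilde h(1-2\gamma)$. The resulting matrix $A_\xi$ has bounded norm and range at most $C\xi$. The difference $D=A-A_\xi$ is bounded by $C$ times $\gamma-\gamma_\xi$ in both the operator and the Hilbert-Schmidt norm.

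By Bernstein's inequality, the second derivative of $s\mapsto e^{isk\cdot x}A_\xi e^{-isk\cdot x}$ is bounded by $C\xi^2|k|^2$. Hence $\|\Phi(A_\xi)-A_\xi\|\le C\xi^2/R^2$.

Suppose the window contains $n\ge1$ levels. Averaging $\Phi(A)$ over their eigenvectors yields
$$\frac{c_1t^2}R\le\Delta+\frac{C\xi^2}{R^2}+2\min\Big(\frac{\|D\|_2}{\sqrt n},\|D\|\Big).$$
Take $R$ to be a large constant times $\xi^2/t^2$, and set $\Delta=c_1t^2/(4R)$. Then both entries of the minimum are at least $\Delta$. The first gives (10). The second gives the last assertion, because the norm of a Hermitian matrix is bounded by its largest absolute row sum. $\square$

Equation (10) involves no assumption about localization. In an Anderson insulator one expects the disorder average of $N^{-1}\sum_{|x-y|>\xi}|\gamma_{xy}|^2$ to decay exponentially in $\xi$, uniformly in $L$. In that case the mean fraction of HF levels within a small distance $\Delta$ of $\varepsilon_F$ is at most $\exp(-\mathrm{const}/\sqrt\Delta)$. Any decay faster than $\xi^{-10}$ already excludes the quadratic Coulomb gap.

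The exact spectrum admits no gap that is uniform in this range of electron numbers. Let $E(M)$ be the exact ground-state energy of (1) with $M$ electrons.

**Theorem 3.** *For every potential, the mean of the charge gap $E(M+1)+E(M-1)-2E(M)$ over $|M-KN|\le L$ is at most $C\ln L/L$.*

*Proof.* The sum telescopes, so it suffices to show $E(M\pm1)-E(M)\le C\ln L$. The two signs are related by a particle-hole transformation. We treat addition and again assume $M=KN$.

For each occupation pattern, form $\mathcal V$ and $V_x$ from $q_x=n_x-K$. Let $F_x$ be the mean of $e^{-\mathcal V}$ over the small sphere about $x$, and set $f_x=(F_x/\sum_yF_y)^{1/2}$. Write $\nabla_\beta$ for the change under a hop across the bond $\beta$. We claim that
$$\sum_x(1-n_x)f_x^2\ge1-K,\qquad\sum_xf_x^2(V_x)_+\le C\ln L,\qquad\sum_\beta|\nabla_\beta f_x|^2\le Cf_x^2.\tag{12}$$

The first inequality follows from $4\pi\sum q_xF_x=-\int e^{-\mathcal V}|\nabla\mathcal V|^2\le0$.

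For the second, let $v_0=\min\mathcal V<0$, and let $u_x$ be the minimum of $\mathcal V-v_0$ on the sphere about $x$. Apply Harnack's inequality to $\mathcal V'-v_0+4\ge0$, with $\mathcal V'$ the potential of the other charges. It bounds both $V_x-v_0$ and the values of $\mathcal V-v_0$ on that sphere by $C(1+u_x)$. Some $u_x$ vanishes, so $\sum F_y\ge ce^{-v_0}$ and $f_x^2\le Ce^{-u_x}$. Splitting the sum at $u_x=\ln N$ gives $\sum f_x^2u_x\le C\ln N$, as required.

For the third, note that a hop changes $\mathcal V$ on the sphere about $x$ by at most $\lambda_{x\beta}=C(1+\operatorname{dist}(x,\beta))^{-2}$. Therefore
$$|\nabla_\beta f_x|\le Cf_x\Big(\lambda_{x\beta}+\sum_yf_y^2\lambda_{y\beta}\Big).$$
Jensen's inequality and $\sum_\beta\lambda_{x\beta}^2\le C$ complete the proof of (12).

Now let $\Psi$ be an exact ground state, regard $f_x$ as a diagonal operator, and put $\Psi_x=c_x^\dagger f_x\Psi$. Then
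$$\langle\Psi_x|H-E(M)|\Psi_x\rangle=\operatorname{Re}\langle f_xc_x[H,c_x^\dagger]f_x\rangle+\tfrac12\big\langle[(1-n_x)f_x,[H,f_x]]\big\rangle .$$
The first term is at most $\langle f_x^2((V_x)_++C)\rangle$. Only hopping contributes to the second, which is at most $C\langle f_x^2\rangle$ by the last inequality in (12). The sum over $x$ is thus at most $C\ln L$, whereas $\sum_x\|\Psi_x\|^2\ge1-K$. The variational principle gives the result. $\square$

For small hopping the two densities of states can be compared directly. We now minimize over $M$ as well, separately in the exact and the HF theory, and measure energies from the chemical potential $\mu=0$. This removes the finite-size gap of the canonical ensemble. We take $W=W_0$ and denote the disorder average by a bar.

Let $E_n(\varphi)$ be the classical energy of the occupation pattern $n$. Consider the potentials for which there are exactly two classical ground states, $n$ and $n'$, and $n'$ is obtained from $n$ by filling a single site $x$. On these potentials define the measure
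$$N^{-1}(2W_0)^{-N}\sum_{n,x}\delta(E_{n'}-E_n)\,d^N\varphi .$$
Let $g_L$ be its total mass and $\langle\cdot\rangle_L$ the normalized average. Write $\omega_{yz}$ and $\omega'_{yz}$ for the energy of a hop from $y$ to $z$ in $n$ and in $n'$. Define
$$X=\sum_{y,z}\frac{(U_{xz}-U_{xy})^2}{\omega_{yz}^2\,\omega'_{yz}},\tag{13}$$
where the sum runs over nearest neighbors $y,z\ne x$ with $y$ occupied and $z$ empty.

**Theorem 4.** *Fix $L$ and $W_0>2\max(K,1-K)$, with $W_0$ different from the finitely many values $|V_x(n)|$. Then $g_L>0$, and for every $s>0$*
$$\lim_{t\to0}\frac1{t^2}\int_0^{st^2}\bar g\,d\varepsilon=g_L\,s,\qquad\lim_{t\to0}\frac1{t^2}\int_0^{st^2}\bar g_{\rm HF}\,d\varepsilon=g_L\big\langle(s-X)_+\big\rangle_L.\tag{14}$$
*Moreover $X\ge X_0>0$, with $X_0$ independent of $L$. The same holds below the Fermi level, with $\omega$ and $\omega'$ interchanged.*

*Proof.* Write $\varphi=\varphi^\perp+u(1,\dots,1)$ with $\sum\varphi_x^\perp=0$. At fixed $M$, changing $u$ leaves the ground states unchanged and shifts the DOS rigidly. The integral over $u$ of the weight in $[0,st^2]$ is therefore at most $(N+1)st^2$. By dominated convergence it suffices to take the limit for almost every $\varphi^\perp$.

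We may then assume that the classical energies at each $M$ are distinct, and that no more than two classical ground states coexist at any $u$. By the condition on $W_0$, we may also assume that none coexist at the ends of the allowed interval of $u$. As $t\to0$, contributions arise only near values of $u$ where ground states with $M$ and $M+1$ electrons cross.

Near such a crossing, the only relevant exact pole is $E(M+1)-E(M)$. It lies in $[0,st^2]$ on an interval of $u$ of length $st^2$. Its residue tends to one at $x$ and to zero elsewhere if the two patterns differ only at $x$. Otherwise it tends to zero everywhere. This proves the first limit.

The HF levels tend to the classical site energies, so again only single-site crossings contribute. At $t=0$ the energy of a determinant is an average of classical energies. The minimizer with $M$ electrons therefore tends to $n$. Near $n$ we use the coordinates $Z_{zy}=\gamma_{zy}$, with $z$ empty and $y$ occupied:
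$$\mathcal E=E_n+\sum_{y,z}\omega_{yz}|Z_{zy}|^2-2t\sum_{|y-z|=1}\operatorname{Re}Z_{zy}+O(|Z|^3+|t||Z|^2).\tag{15}$$
Up to $o(t)$, the minimizer has $Z_{zy}=t/\omega_{yz}$ on bonds and $Z_{zy}=0$ otherwise.

Let $a$ be its lowest empty orbital, with energy $\varepsilon_a$. It tends to $|x\rangle$, and first-order perturbation theory gives $a_z=t/\omega'_{xz}+o(t)$ on empty neighbors of $x$. On the other empty sites $a_z=o(t)$.

Now express $\gamma+|a\rangle\langle a|$ in the coordinates belonging to $n'$. To first order it agrees with the minimizer there, except on the bonds in (13). On those it has $t/\omega_{yz}$ in place of $t/\omega'_{yz}$. Since $\omega'_{yz}-\omega_{yz}=U_{xz}-U_{xy}$, the expansion (15) about $n'$ gives the excess energy $t^2X+o(t^2)$. With $\mathcal E_M$ the minimal HF energy for $M$ electrons, we find
$$\varepsilon_a=\mathcal E(\gamma+|a\rangle\langle a|)-\mathcal E(\gamma)=\mathcal E_{M+1}-\mathcal E_M+t^2X+o(t^2).\tag{16}$$
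The sector $M$ is selected when $\mathcal E_{M+1}\ge\mathcal E_M$. The contributing interval of $u$ thus has length $t^2(s-X)_++o(t^2)$, which proves the second limit. Removal is treated in the same way.

To bound $X$, note that a classical ground state has $V_x\le W_0$ on occupied sites and $V_x\ge-W_0$ on empty ones. Lemma 1(a) then bounds $\mathcal V$, so $\omega,\omega'\le C$. Apply Lemma 1(b) to a cube adjacent to $x$. It supplies a bond of the sum (13) within distance $C$ of $x$. The integers $|x-y|^2$ and $|x-z|^2$ have opposite parity, so $|U_{xz}-U_{xy}|\ge c$. Hence $X\ge X_0$.

Finally we show $g_L>0$. Take a classical ground state for $\varphi=0$. Positivity of $U_{xy}+2\delta_{xy}$ gives
$$\sum|q_xV_x|=-\sum q_xV_x\le2\sum q_x^2,$$
so some site has $|V_x|\le2|q_x|<W_0$. Set $\varphi_x=-V_x$ there. On all other sites choose $\varphi_y=\pm w$, with $1<w<W_0$ and the sign favoring the present occupation. Changing $k$ of these sites costs at least $(w-1)k$, whichever value $n_x$ takes. We have thus found a single-site crossing in the interior of the set of allowed potentials. $\square$

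The ratio of the HF weight to the exact weight in (14) tends to one as $s\to\infty$, but it is zero for $s\le X_0$. The agreement between the two methods thus ends at the energy scale $t^2$.

The localization properties follow from the same results. The return probability of Ref. [4], taken per state, is
$$R_p(\varepsilon)=\frac1{g(\varepsilon)}\frac1N\sum_{x,\alpha}Z_{x\alpha}^2\,\delta(\varepsilon-\varepsilon_\alpha).$$
In HF theory it is the mean inverse participation number $P_\nu^{-1}=\sum_x|\psi_\nu(x)|^4$ of the orbitals at energy $\varepsilon$.

**Theorem 5.** *(a) In the setting of Theorem 1, every HF orbital satisfies*
$$P_\nu^{-1}\le C_t\,|\varepsilon_\nu-\varepsilon_F|^{1/p},\tag{17}$$
*with $C_t$ independent of $L$ and of the disorder configuration.*

*(b) In the setting of Theorem 4, the exact return probability, averaged with the weight $g$ over disorder and over $|\varepsilon|\le st^2$, tends to one as $t\to0$. This includes the windows $s\le X_0$, in which the HF weight is $o(t^2)$.*

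*Proof.* (a) Some site carries weight at least $P_\nu^{-1}$. Pair the orbital with the nearest level on the other side of $\varepsilon_F$, so that $\delta\le2|\varepsilon_\nu-\varepsilon_F|$. Then apply (4) with $r=1$.

(b) The residues that contribute to the first limit in (14) tend to zero or one. Since $Z_{x\alpha}^2\le Z_{x\alpha}$, the same dominated-convergence argument gives the same limit for their squares. $\square$

At $t=0$ every orbital can be taken on a single site, with $P_\nu^{-1}=1$. Equation (17) shows that this limit is singular in HF theory. For any nonzero hopping, levels that approach $\varepsilon_F$, if there are any, must have diverging participation numbers. The enhancement of localization seen in Refs. [3,4] therefore cannot continue to the Fermi level in the HF ground state.

In summary, the HF ground state of the quantum Coulomb glass expels localized levels from the Fermi energy for all $t\ne0$, uniformly in the system size. This has a direct consequence at fixed hopping. Every three-dimensional sample has a nearly neutral electron number at which the exact charge gap is at most $C\ln L/L$. HF theory can produce a gap of that order only if its highest occupied and lowest empty orbitals both extend over a distance of order $L/\ln L$ or more. There is no conflict with the data of Ref. [4], since in small canonical samples our bounds are weaker than the charging gap.

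The results have definite limits. They concern global minimizers, whereas an iterative calculation may stop at a metastable solution. We have not proved that the HF density matrix decays rapidly, so the hard gap in Theorem 2 is conditional, although (4), (10) and (17) are not. The limit in Theorem 4 is taken at fixed $L$, and the constants have not been optimized.

Equation (16) also indicates how calculations can be improved. To the order considered, the spurious gap disappears if the frontier level is replaced by the difference of two separately relaxed HF energies.

---

[1] B. L. Altshuler and A. G. Aronov, Solid State Commun. **30**, 115 (1979).

[2] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975); see also M. Pollak, Discuss. Faraday Soc. **50**, 13 (1970).

[3] F. Epperlein, M. Schreiber, and T. Vojta, Phys. Rev. B **56**, 5890 (1997).

[4] F. Epperlein, M. Schreiber, and T. Vojta, arXiv:cond-mat/9708193.

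[5] M. Amini, V. E. Kravtsov, and M. Müller, New J. Phys. **16**, 015022 (2014), arXiv:1305.0242.

[6] M. Pino, A. M. Somoza, and M. Ortuño, arXiv:1205.5186.

[7] P. N. Walker, G. Montambaux, and Y. Gefen, Phys. Rev. B **60**, 2541 (1999), arXiv:cond-mat/9902258; see also arXiv:cond-mat/9905136.

[8] V. Bach, E. H. Lieb, M. Loss, and J. P. Solovej, Phys. Rev. Lett. **72**, 2981 (1994).

[9] R. Ducatez, arXiv:1602.02896; R. Matos and J. Schenker, arXiv:1906.10800.

[10] A. L. Efros, J. Phys. C **9**, 2021 (1976).

[11] M. Lewin and N. Rougerie, SIAM J. Math. Anal. **45**, 1267 (2013), arXiv:1108.5931.

[12] See, e.g., E. H. Lieb, N. Rougerie, and J. Yngvason, Commun. Math. Phys. **365**, 431 (2019).

[13] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970), Chap. II.
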